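\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}{Proposition}[subsection]
\newtheorem{corollary}{Corollary}[subsection]
\newtheorem{remark}{Remark}[subsection]
\newtheorem{Lemma}{Lemma}[section]
\newcommand{\R}{{\mathbf R}}
\newcommand{\ua}{\underline{\alpha}}
\newcommand{\ep}{\varepsilon}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\step}[1]{\medskip\noindent{\it Step #1.}}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\qed}{\hfill{\it q.e.d.}\par\medskip}

\begin{document}
\title{Asymptotic behavior of entropy solutions to the 1-D Euler equations with space dependent nonlinear damping}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the isentropic Euler equations on the line with the friction $\alpha(x)\rho|u|^{r-1}u$, $r>1$. The solutions are bounded entropy solutions of any size, with shocks and vacuum, and $\alpha$ need not be continuous. For a localized perturbation of a constant state with nonzero excess mass, we prove that the nonlinear Darcy law gives the asymptotic profile if and only if $r<2$. For $r=2$, the friction law of gas pipelines, the solution converges instead to an explicit self-similar wave. This wave fills the sound cone and ends in two fronts whose height does not depend on the data. For different end states of arbitrary strength, the Darcy law is shown to hold for every $r>1$.
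\end{abstract}

\section{Introduction}
We study the Cauchy problem
\[
\left\{\begin{array}{l}
\rho_t+(\rho u)_x=0,\qquad (t,x)\in\R_+\times\R,\\[3pt]
(\rho u)_t+(\rho u^2+P(\rho))_x=-\alpha(x)\rho|u|^{r-1}u,\\[3pt]
(\rho,\rho u)(0,x)=(\rho_0,m_0)(x),
\end{array}\right.\tag{1.1}
\]
where $\rho\ge0$ is the density, $u$ the velocity, and $P(\rho)=\rho^\gamma/\gamma$ with $1<\gamma\le3$. This is the damped $p$-system in Eulerian coordinates, so that the medium $\alpha(x)>0$ is fixed in space. The case $r=1$ describes slow flow through a porous medium. The case $r=2$ is the Forchheimer drag, and is also the usual wall friction in a pipe (cf.\ \cite{LT,EG}). Neglecting inertia leads to the Darcy law
\[
\rho_t+(\rho u)_x=0,\qquad P(\rho)_x=-\alpha\rho|u|^{r-1}u. \tag{1.2}
\]
The basic question is whether (1.2) governs (1.1) for large time.

For $r=1$ and constant $\alpha$, an affirmative answer was given by Hsiao and Liu \cite{HL}, with rates sharpened by Nishihara \cite{N}. For entropy solutions see \cite{HMP,ES}, and for the corresponding singular limit see \cite{MM}. Matsumura and Nishihara \cite{MN} took up a space dependent coefficient tending to a constant, for small smooth solutions, and proposed the study of more general media. Tan, Xu and Zhou \cite{TXZ} have recently treated a three-dimensional Eulerian version.

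For $r>1$ the linearization at a state of rest has no damping at all, and much less is known. With quadratic friction, (1.2) has been justified as a high friction limit for sufficiently regular flows \cite{EG}. The results on the whole line that we know for $t\to\infty$ concern the semilinear model with linear pressure, that is, the wave equation with nonlinear damping. For that model Mochizuki and Motai \cite{MoMo} and Crin-Barat, Shou and Zuazua \cite{CSZ} obtained logarithmic decay, and Wakasa and Yordanov \cite{WY} obtained polynomial decay for compactly supported data. For (1.1) itself, as far as we know, neither a decay rate nor an asymptotic profile has been found.

In this paper we settle the validity of the Darcy law for (1.1) with $r>1$, without smallness or smoothness assumptions. Two cases are considered. When
\[
(\rho_0,m_0)\to(1,0)\quad(x\to\pm\infty), \tag{1.3}
\]
the exponent $r=2$ is critical. Below it the solution approaches a Barenblatt profile. At $r=2$ inertia and friction balance for all time, and the profile is the new wave (2.1.6). When
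\[
\rho_0\ \mbox{has mean values}\ \rho_\pm>0\ \mbox{at}\ \pm\infty, \tag{1.4}
\]
the density approaches the similarity solution of (1.2) for every $r>1$.

We use the rescaling method of Kamin and V\'azquez \cite{KV}. Its usual ingredients, the comparison principle and $L^1$ contraction, are not available for (1.1), so we apply them only to limit equations. The energy decay needed for compactness is itself proved by rescaling and a Liouville theorem. For $r=2$, oscillations of amplitude $1/t$ could alter the effective friction. We exclude them with a one-sided pointwise bound, derived from exponential entropies in the spirit of Lax \cite{Lax}, and with the compensated compactness of Murat and Tartar \cite{Mu,T}.

The paper is organized as follows. Section 2 introduces the scaling and states the results, for (1.3) in Subsection 2.1 and for (1.4) in Subsection 2.2. The decay estimate and the case $r<2$ are proved in Section 3, and the case $r=2$ in Section 4. Different end states are treated in Section 5.

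\medskip
{\it Notations}. The norm of $L^p(\R)$ is $|\cdot|_p$, and $\|\cdot\|=|\cdot|_2$. Integrals without a domain are taken over $\R$, or over space-time if double. The positive constants $C,c$ may depend on the solution, but not on $t$ or on the scaling parameters. Convergence in measure is always meant locally. We put
\[
f(u)=|u|^{r-1}u,\qquad \ell=\frac{r+1}{r}\in(1,2),\qquad m=\rho u,\qquad \sigma=\rho-1 .
\]

\section{Rescaling of the problem and results}
Throughout, $\alpha$ is measurable and $0<\alpha_0\le\alpha(x)\le\alpha_1$. Let $\theta=(\gamma-1)/2$, $h=h(\rho)=\rho^\theta/\theta$ and $\lambda=(1-\theta)/(2\theta)$. Let $\mu$ be the probability measure on $[-1,1]$ with density proportional to $(1-s^2)^\lambda$. The weak entropy pairs \cite{LPT} are
\[
\eta^g=\rho\int_{-1}^1 g(u+sh)\,d\mu(s),\qquad q^g=\rho\int_{-1}^1(u+\theta sh)g(u+sh)\,d\mu(s).
\]
An {\it entropy solution} is a bounded measurable pair $(\rho,m)$ on $\R_+\times\R$, with $\rho\ge0$ and $|m|\le C\rho$, such that
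\[
\eta^g_t+q^g_x\le-\alpha\rho f(u)\int_{-1}^1 g'(u+sh)\,d\mu(s) \tag{2.1}
\]
for every smooth convex $g$. This is meant in the sense of distributions on $[0,\infty)\times\R$, including the initial data. We set $u=0$ where $\rho=0$. Affine $g$ give (1.1), and we take the representative which is weakly continuous in $t$.

This is the class produced, for all bounded data with $|m_0|\le C\rho_0$, by vanishing viscosity and the compactness theory of \cite{D,LPT,LPS}. Indeed, the friction is a bounded source which keeps the regions $\{|u|+h\le C\}$ invariant; see also \cite{DCL}. The construction is not used below, since our results hold for every entropy solution.

The choice $g(\xi)=\xi^2/2$ gives, up to affine terms, the energy and its flux:
\[
\eta=\tfrac12\rho u^2+\Pi(\rho),\quad \Pi(\rho)=\frac{\rho^\gamma-1-\gamma\sigma}{\gamma(\gamma-1)},\quad q=mB,\quad B=\tfrac12u^2+\Pi'(\rho).
\]
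For almost every $\tau\ge0$, including $\tau=0$ (we call these times {\it good}), and for every $t\ge\tau$,
\[
\int\zeta\eta(t)\,dx+\int_\tau^t\!\!\int\zeta\alpha\rho|u|^{r+1}\le\int\zeta\eta(\tau)\,dx+\int_\tau^t\!\!\int(\zeta_t\eta+\zeta_xq) \tag{2.2}
\]
whenever $\zeta\ge0$ is Lipschitz with compact support. Every $t$ is allowed by weak lower semicontinuity. Since $\rho$ and $u$ are bounded,
\[
c\sigma^2\le\Pi(\rho)\le C\sigma^2,\qquad \sigma^2+m^2+\rho B^2+|q|\le C\eta . \tag{2.3}
\]

For positive numbers $T_j,K_j,L_j$ with
\[
T_j^r=K_j^{r-1}L_j^2,\qquad \delta_j:=K_j/L_j,\qquad \ep_j:=L_j/T_j, \tag{2.4}
\]
we define $\alpha_j(x)=\alpha(L_jx)$ and
\[
(\rho_j,\sigma_j,m_j,u_j,\eta_j,q_j)(t,x)=\Big(\rho,\frac{\sigma}{\delta_j},\frac{m}{\delta_j\ep_j},\frac{u}{\delta_j\ep_j},\frac{\eta}{\delta_j^2},\frac{q}{\delta_j^2\ep_j}\Big)(T_jt,L_jx).
\]
Put $G_j=\alpha_j\rho_jf(u_j)$, $\pi_j=(P(\rho_j)-P(1))/\delta_j$ and $\Pi_j=\Pi(\rho_j)/\delta_j^2$. Then
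\[
\left\{\begin{array}{l}
\partial_t\sigma_j+\partial_xm_j=0,\\[3pt]
\ep_j^2\partial_tm_j+\partial_x(\pi_j+\delta_j\ep_j^2\rho_ju_j^2)=-G_j,\\[3pt]
\partial_t\eta_j+\partial_xq_j\le-G_ju_j,\qquad \eta_j=\tfrac12\ep_j^2\rho_ju_j^2+\Pi_j .
\end{array}\right.\tag{2.5}
\]
Thus $\delta_j$ measures the amplitude and $\ep_j$ the inertia.

\subsection{Profiles around the constant state and results}
We make (1.3) precise by assuming, for some $\kappa>0$,
\[
\int(1+|x|)^{1+2\kappa}\eta(\rho_0,m_0)\,dx<\infty . \tag{2.1.1}
\]
Then $\rho_0-1\in L^1$. We put $M=\int(\rho_0-1)\,dx$ and $E(t)=\int\eta(t)\,dx$. Any polytropic pressure with $1<\gamma\le3$ and any positive constant density reduce to our normalization by a change of units.

If $\alpha$ is replaced by a constant $\ua$, the Darcy law near $\rho=1$ reads
\[
\Sigma_t+U_x=0,\qquad \Sigma_x=-\ua f(U). \tag{2.1.2}
\]
Its Barenblatt solution of mass $M$ is $\Sigma^D=t^{-r/2}F(x/t^{r/2})$, $U^D=\frac{rx}{2t}\Sigma^D$, where
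\[
F(\xi)=\sgn M\,\Big(c_M+\frac{r-1}{r+1}\Big(\frac r2\Big)^r\ua|\xi|^{r+1}\Big)^{-\frac1{r-1}} \tag{2.1.3}
\]
and $c_M>0$ is fixed by $\int F\,d\xi=M$. For $M=0$ we put $F=0$.

For $r=2$ this profile spreads as fast as sound. We therefore keep the inertia and consider
\[
\Sigma_t+U_x=0,\qquad U_t+\Sigma_x=-\ua|U|U. \tag{2.1.4}
\]
The pair $\Sigma^A=t^{-1}V(x/t)$, $U^A=(x/t)\Sigma^A$ solves (2.1.4) if
\[
((1-\xi^2)V)'=-\ua|\xi|\xi|V|V. \tag{2.1.5}
\]
Integrating the equation for $1/((1-\xi^2)V)$, we find
\[
V(\xi)=\frac{2}{\ua}\,\frac{\sgn M}{|\xi|+(1-\xi^2)(b_M-\operatorname{artanh}|\xi|)}\quad(|\xi|<1),\qquad V(\xi)=0\quad(|\xi|>1). \tag{2.1.6}
\]
The denominator equals $(1-\xi^2)(b_M+2\int_0^{|\xi|}s^2(1-s^2)^{-2}ds)$. Hence $|V|_1$ decreases from $\infty$ to $0$ as $b_M$ runs over $(0,\infty)$, and we fix $b_M$ by $\int V\,d\xi=M$. For $M=0$ we put $V=0$. Since $(1-\xi^2)V$ is continuous, (2.1.5) holds on $\R$ in the sense of distributions.

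The first step is a decay estimate which needs no further assumption on $\alpha$.

\begin{proposition}[A priori estimate]
Let $1<r\le2$ and assume {\rm(2.1.1)}. Every entropy solution satisfies
\[
E(t)\le C(1+t)^{-r/2}. \tag{2.1.7}
\]
If $M\ne0$, then also $E(t)\ge ct^{-r/2}$ for large $t$.
\end{proposition}

\begin{theorem}[Subquadratic friction]
Let $1<r<2$, assume {\rm(2.1.1)}, and suppose that $R^{-1}\int_0^R\alpha\,dx\to\ua$ as $R\to\pm\infty$. Every entropy solution satisfies, as $t\to\infty$,
\[
|(\rho-1-\Sigma^D)(t)|_1+t^{r/4}\|(\rho-1-\Sigma^D,m)(t)\|\to0,\qquad
t^{r/2}\int_t^\infty\!\!\int\rho|u-U^D|^{r+1}\to0 .
\]
\end{theorem}

\begin{theorem}[Main Theorem, quadratic friction]
Let $r=2$, assume {\rm(2.1.1)}, and suppose that $R^{-1}\int_{-R}^R|\alpha-\ua|\,dx\to0$ as $R\to\infty$. Every entropy solution satisfies
\[
t^{1-1/p}\,|(\rho-1-\Sigma^A,\ m-U^A)(t)|_p\to0\quad(t\to\infty),\qquad 1\le p\le2, \tag{2.1.8}
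\]
and
\[
|u|+h(\rho)\le h(1)+C/t\qquad\mbox{a.e.\ for }t\ge1. \tag{2.1.9}
\]
\end{theorem}

\begin{corollary}
Let $r>1$, $M\ne0$, and let the data and $\alpha$ be as in Theorem 2.1.2. Then $|(\rho-1-\Sigma^D)(t)|_1\to0$ if and only if $r<2$.
\end{corollary}

\begin{remark}\rm
For $M\neq0$ the wave $\Sigma^A$ jumps by $2/(\ua t)$ at $x=\pm t$, whatever the size of $M$. The hypotheses on $\alpha$ hold when $\alpha(x)\to\ua$, the situation of \cite{MN}, and Theorem 2.1.1 also covers periodic media. We obtain no convergence rate beyond those stated, and we do not determine the profile for $r>2$ in the case (1.3).
\end{remark}

\subsection{Profile for different end states and result}
We now drop (2.1.1) and assume only
\[
\frac1R\int_0^R\alpha\,dx\to\alpha_\pm,\qquad \frac1R\int_0^R\rho_0\,dx\to\rho_\pm>0\qquad(R\to\pm\infty). \tag{2.2.1}
\]
Let $a(x)=\alpha_\pm$ and $\rho^0(x)=\rho_\pm$ for $\pm x>0$. A {\it Darcy flow} is a pair $(\bar\rho,\bar u)$, with $\bar\rho\ge0$ bounded and $\bar\rho|\bar u|^{r+1}\in L^1_{\rm loc}([0,\infty)\times\R)$, which solves
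\[
\bar\rho_t+(\bar\rho\bar u)_x=0,\qquad P(\bar\rho)_x=-a\bar\rho f(\bar u),\qquad \bar\rho(0)=\rho^0 \tag{2.2.2}
\]
in the sense of distributions.

\begin{theorem}[Different end states]
Let $r>1$ and assume {\rm(2.2.1)}. There is exactly one Darcy flow. It has the form $\bar\rho=\varrho(x/t^{r/(r+1)})$ with $\varrho\ge\min\rho_\pm$. Every entropy solution satisfies, for every $A>0$,
\[
\int_{-A}^A\Big(|\rho(t,t^{\frac r{r+1}}\xi)-\varrho(\xi)|^2+(\rho u^2)(t,t^{\frac r{r+1}}\xi)\Big)d\xi\to0\qquad(t\to\infty).
\]
\end{theorem}

\section{A priori estimate and the Darcy regime}
Here $1<r\le2$ and (2.1.1) holds. Since $|q|\le C\eta$, the energy propagates at finite speed. Hence $E(t)\le E(0)$, and (2.2) extends to bounded Lipschitz $\zeta$.

\step{1} Far from the origin the friction gives a bound which forgets the size of the data, as in the fast diffusion estimate of Herrero and Pierre \cite{HP}.

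\begin{Lemma}
For all $t,R>0$,
\begin{align*}
\int_{|x|>R}\eta(t)\,dx&\le C\big(R^{-1-2\kappa}+t^{\frac{2r}{r-1}}R^{-\frac{r+3}{r-1}}\big),\tag{3.1}\\
\int_{|x|>R}(|\sigma|+|m|)(t)\,dx&\le C\big(R^{-\kappa}+t^{\frac r{r-1}}R^{-\frac2{r-1}}\big).\tag{3.2}
\end{align*}
\end{Lemma}
\pf Take $\zeta=\chi(x/R)^n$, where $\chi$ is smooth, $0\le\chi\le1$, $\chi=0$ on $[-\frac12,\frac12]$, $\chi=1$ outside $[-1,1]$, and $1-\ell/n\ge\ell/2$. By Young's inequality and (2.3),
\[
|\zeta_xq|\le\alpha_0\zeta\rho|u|^{r+1}+CR^{-\ell}1_{|x|<R}\,\zeta^{1-\ell/n}\rho|B|^\ell
\le\alpha_0\zeta\rho|u|^{r+1}+CR^{-\ell}1_{|x|<R}(\zeta\eta)^{\ell/2}.
\]
Thus $y=\sup_{[0,t]}\int\zeta\eta\,dx$ satisfies $y\le CR^{-1-2\kappa}+CtR^{1-3\ell/2}y^{\ell/2}$ by (2.2). Since $\ell<2$, this gives (3.1). The Schwarz inequality on the sets $2^iR<|x|<2^{i+1}R$ gives (3.2).\qed

In particular $\int\sigma(t)\,dx=M$. The second terms in (3.1) and (3.2) are invariant under (2.4). So, if $K_j\ge1$,
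\[
\begin{aligned}
\int_{|x|>R}\eta_j(t)\,dx&\le C\big(L_j^{-2\kappa}R^{-1-2\kappa}+t^{\frac{2r}{r-1}}R^{-\frac{r+3}{r-1}}\big),\\
\int_{|x|>R}(|\sigma_j|+\ep_j|m_j|)(t)\,dx&\le C\big((L_jR)^{-\kappa}+t^{\frac r{r-1}}R^{-\frac2{r-1}}\big).
\end{aligned}\tag{3.3}
\]
We write $E_j(t)=\int\eta_j(t)\,dx=L_jK_j^{-2}E(T_jt)$.

\step{2} We pass to the limit in (2.5).

\begin{Lemma}
Let $K_j\ge1$, $L_j\to\infty$, $\delta_j\to0$ and $M/K_j\to\bar M$. Let either $\ep_j\to\ep=0$ or $\ep_j=\ep=1$. Suppose $E_j(t)\le Ct^{-r/2}$ on $(0,1]$. Along a subsequence, $(\sigma_j,m_j,G_j)$ converges weakly in $L^2\times L^{r+1}\times L^\ell$ on $(\tau,1)\times\R$, for every $\tau>0$, to a limit $(\bar\sigma,\bar m,\bar G)$ with the following properties.

{\rm(i)} The limit solves
\[
\bar\sigma_t+\bar m_x=0,\qquad \ep^2\bar m_t+\bar\sigma_x=-\bar G. \tag{3.4}
\]
The function $\bar\psi=\int_{-\infty}^x\bar\sigma\,dy$ is bounded and continuous on $(0,1]\times\R$, and
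\[
\bar\psi_t=-\bar m,\qquad|\bar\psi(t,x)-\bar M1_{x>0}|\le Ct^{\frac r{r-1}}|x|^{-\frac2{r-1}}. \tag{3.5}
\]
The energy $\bar E=\frac12(\|\bar\sigma\|^2+\ep^2\|\bar m\|^2)$ is continuous on $(0,1]$, and
\[
\bar E(t_1)-\bar E(t_2)=\int_{t_1}^{t_2}\!\!\int\bar G\bar m . \tag{3.6}
\]

{\rm(ii)} Suppose that $\ep=0$, or that $\ep=1$ and $m_j\to\bar m$ in measure. Then, for every $t\in(0,1]$, we have $E_j(t)\to\bar E(t)$ and $(\sigma_j,\ep_jm_j)(t)\to(\bar\sigma,\ep\bar m)(t)$ in $L^1\cap L^2$.
\end{Lemma}
\pf (i) On $(\tau,1)\times\R$, the energy inequality bounds $(\sigma_j,\ep_jm_j)$ in $L^\infty_tL^2_x$ and $\rho_j|u_j|^{r+1}$ in $L^1$. This gives the weak limits. Both $\pi_j-\sigma_j=O(\delta_j\sigma_j^2)$ and $\delta_j\ep_j^2\rho_ju_j^2$ tend to $0$ in $L^1$, so (3.4) follows.

The functions $\psi_j=\int_{-\infty}^x\sigma_j\,dy$ have $\partial_x\psi_j$ bounded in $L^\infty_tL^2_x$ and $\partial_t\psi_j=-m_j$ bounded in $L^{r+1}$. Hence they are equicontinuous. By (3.3) they converge uniformly for $t\ge\tau$, and (3.5) holds. Taking $R=t^{r/2}$ in (3.3) gives $|\bar\sigma(t)|_1\le C$, so $\bar\psi$ is bounded. Moreover $\sigma_j(t)\rightharpoonup\bar\sigma(t)$ in $L^2$ for every $t$. If $\ep=1$, the second equation of (2.5) gives $m_j(t)\rightharpoonup\bar m(t)$ for every $t$ as well. Finally, (3.6) follows by mollifying (3.4) in $x$, because $\bar G\in L^\ell$ and $\bar m\in L^{r+1}$.

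(ii) The sequences $\rho_ju_j^2$ and $m_j^2$ are bounded in $L^{(r+1)/2}$, hence equi-integrable, and $\rho_j\to1$ in measure. In both cases, therefore,
\[
\ep_j^2\rho_ju_j^2\to\ep^2\bar m^2,\qquad \ep_j^2m_j(m_j-\bar m)\to0\qquad\mbox{in }L^1_{\rm loc}. \tag{3.7}
\]
Test the second equation of (2.5) with $\chi(\psi_j-\bar\psi)$, where $0\le\chi\in C_0^\infty((0,1)\times\R)$. The terms containing $\psi_j-\bar\psi$ undifferentiated tend to $0$. With (3.7) we obtain
\[
\iint\chi(\pi_j+\delta_j\ep_j^2\rho_ju_j^2)(\sigma_j-\bar\sigma)\to0 .
\]
The second summand does not contribute. Its product with $\sigma_j$ is $(\rho_j-1)\ep_j^2\rho_ju_j^2$, which tends to $0$ in $L^1_{\rm loc}$. The summand itself is at most $C\ep_j|m_j|$ and tends to $0$ in $L^1$, so it tends weakly to $0$ in $L^2$. Since $\pi_j\rightharpoonup\bar\sigma$ in $L^2$, we conclude that
\[
\iint\chi\pi_j\sigma_j\to\iint\chi\bar\sigma^2. \tag{3.8}
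\]

Let $A_j=\{|\sigma_j|\le\delta_j^{-1/2}\}$. Its complement has measure $O(\delta_j)$ at each time $t\geq\tau$, so $1_{A_j}\sigma_j$ has the same weak limit as $\sigma_j$. Both $\pi_j\sigma_j$ and $2\Pi_j$ are comparable to $\sigma_j^2$ everywhere, and they equal $(1+o(1))\sigma_j^2$ uniformly on $A_j$. Thus (3.8) forces $1_{A_j}\sigma_j\to\bar\sigma$ and $1_{A_j^c}\sigma_j\to0$ in $L^2_{\rm loc}$. By (3.7) and (3.3), $E_j\to\bar E$ in $L^1(\tau,1)$, and we may assume convergence at almost every time.

Now $E_j(t)\le E_j(\tau)$ for good $\tau<t$, and $\bar E$ is continuous. Hence $\limsup E_j(t)\le\bar E(t)$ for every $t$. The same argument with $A_j$, at the fixed time $t$, turns weak into strong $L^2$ convergence and gives $E_j(t)\to\bar E(t)$. The $L^1$ convergence follows from (3.3).\qed

\step{3} When the inertia vanishes, the friction is identified by Minty's monotonicity argument.

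\begin{Lemma}
In Lemma 3.2 let $\ep=0$ and $\alpha_j\rightharpoonup a$ weakly$^*$ in $L^\infty(\R)$. Then $\bar G=af(\bar m)$, and $\iint\rho_j|u_j-\bar m|^{r+1}\to0$ on $(\tau,1)\times\R$ for every $\tau>0$.
\end{Lemma}
\pf We may take $\tau$ good for every $j$, and we integrate over $(\tau,1)\times\R$. By the energy inequality, Lemma 3.2(ii) and (3.6),
\[
\limsup\iint G_ju_j\le\iint\bar G\bar m .
\]
Let $b\in C_0^\infty((\tau,1)\times\R)$. The function $\int f(b)m_j\,dt=\int f(b)_t\psi_j\,dt$ converges uniformly in $x$, and $\alpha_j$ does not depend on $t$. Hence $\iint\alpha_jf(b)m_j\to\iint af(b)\bar m$. Expanding the product, we get
\[
\limsup\iint\alpha_j\rho_j(f(u_j)-f(b))(u_j-b)\le\iint(\bar G-af(b))(\bar m-b).
\]
The integrand on the left is at least $c\rho_j|u_j-b|^{r+1}$. So the right side is nonnegative, and by density this holds for all $b\in L^{r+1}$. Taking $b=\bar m-s\varphi$ and $s\to\pm0$ gives $\bar G=af(\bar m)$. Letting smooth $b$ tend to $\bar m$ gives the last assertion.\qed

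\step{4} The limit equation is now $\bar\psi_{xx}=a(x)f(\bar\psi_t)$. We prove uniqueness with no sign condition on $\bar\sigma$.

\begin{Lemma}
In Lemma 3.3, if $\bar M=0$, then $\bar\sigma=0$. If $a=\ua$ is constant, then $\bar\sigma$ is the Barenblatt solution of mass $\bar M$.
\end{Lemma}
\pf We first gain regularity by the homogeneity argument of B\'enilan and Crandall \cite{BC}. For $t_0>0$, $0<s<1$ and $A=s^{-r/(r-1)}$, the pair $(A\bar\sigma,As\bar m)(t_0+s(t-t_0),x)$ solves the same system as $(\bar\sigma,\bar m)$. The $L^2$ distance of two solutions is nonincreasing, by the proof of (3.6) and the monotonicity of $f$. Therefore
\[
\|A\bar\sigma(t_0+s(t-t_0))-\bar\sigma(t)\|\le(A-1)\|\bar\sigma(t_0)\|\qquad(t\ge t_0).
\]
So $\bar\sigma$ is locally Lipschitz from $(0,1]$ to $L^2$, and $\bar m_x\in L^\infty_{\rm loc}((0,1];L^2)$. As $\bar m\in L^{r+1}$, it is locally integrable in time with values in the continuous functions vanishing at infinity. Consequently $t\mapsto\bar\psi(t)$ is locally absolutely continuous, and almost everywhere differentiable, in the supremum norm.

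Let $a_-$ and $a_+$ be the essential infimum and supremum of $a$. For $N>0$ let $F_N>0$ be given by (2.1.3) with $\ua$ replaced by $a_\pm$ for $\pm\xi>0$, and with the constant chosen so that $\int F_N=N$. Put
\[
\Psi_N(t,x)=\int_{-\infty}^{x/t^{r/2}}F_N\,d\xi,\qquad \Psi_0=0 .
\]
Then $\Psi=\Psi_N$ satisfies $\Psi_{xx}=a_-f(\Psi_t)$ where $\Psi_t\ge0$, and $\Psi_{xx}=a_+f(\Psi_t)$ where $\Psi_t\le0$. Hence $\Psi_{xx}\le af(\Psi_t)$. This remains true after translation, reflection in $x$, and addition of a constant.

For any such $\Psi$, put $D=\bar\psi-\Psi$ and suppose $D(t,\pm\infty)\le0$. We claim that $\omega(t)=\max\{0,\sup_xD(t,x)\}$ is nonincreasing. It is locally absolutely continuous. At almost every $t$ with $\omega(t)>0$, the supremum is attained at some $x_0$, and $\omega'(t)=D_t(t,x_0)$. If this were positive, then $D_t(t,\cdot)>0$ near $x_0$ by continuity. There we would have $D_{xx}\ge a(f(\bar\psi_t)-f(\Psi_t))>0$ almost everywhere, which is impossible at a maximum. The claim follows.

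Replacing $\bar\psi$ by $-\bar\psi$ if necessary, assume $\bar M\ge0$. Let $N=\sup\bar\psi\ge\bar M$. For $d>0$ we use the two barriers
\[
\Psi_N(t,x+d)\qquad\mbox{and}\qquad \bar M+\Psi_{N-\bar M}(t,d-x).
\]
For each of them $\omega(t)\to0$ as $t\to0$, by (3.5) and the definition of $N$. Letting $d\to0$, we obtain
\[
\bar\psi(t,x)\le\min\{\Psi_N(t,x),\ \bar M+\Psi_{N-\bar M}(t,-x)\}.
\]
If $N>\bar M$, the right side is at most $\max\{\Psi_N(1,0),\bar M+\Psi_{N-\bar M}(1,0)\}<N$, a contradiction. Hence $N=\bar M$ and $\bar\psi\le\Psi_{\bar M}$. The same reasoning applied to $\bar M-\bar\psi(t,-x)$ gives $\bar\psi\ge\bar M-\Psi_{\bar M}(t,-x)$. The two bounds coincide if $\bar M=0$ or if $a$ is constant.\qed

\step{5} {\it Proof of Proposition 2.1.1.} Suppose that $X(t)=t^{r/2}E(t)$ is unbounded. Choose $T_j\to\infty$ with $X(T_j)\to\infty$ and $X\le2X(T_j)$ on $[0,T_j]$. Put
\[
K_j=X(T_j)^{2/(r+3)},\qquad L_j=K_j^2/E(T_j).
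\]
Then (2.4) holds, $E_j(1)=1$ and $E_j(t)\le2t^{-r/2}$ on $(0,1]$. Since $E$ is bounded and $r\le2$,
\[
K_j\to\infty,\quad L_j\to\infty,\quad \delta_j=E(T_j)/K_j\to0,\quad \ep_j=T_j^{r/2-1}K_j^{(1-r)/2}\to0 .
\]
Along a subsequence $\alpha_j$ converges weakly$^*$, and Lemmas 3.2--3.4 apply with $\bar M=0$. They give $\bar\sigma=0$ and $\bar E(1)=\lim E_j(1)=1$, a contradiction. This proves (2.1.7).

For the lower bound, (3.2) gives
\[
|M|\le C(RE(t))^{1/2}+CR^{-\kappa}+Ct^{\frac r{r-1}}R^{-\frac2{r-1}} .
\]
It suffices to take $R=At^{r/2}$ with $A$ large.\qed

\noindent{\it Proof of Theorem 2.1.1.} Let $T_j\to\infty$, $K_j=1$ and $L_j=T_j^{r/2}$. Then $\delta_j,\ep_j\to0$ and $\alpha_j\rightharpoonup\ua$, and $E_j(t)\le Ct^{-r/2}$ by (2.1.7). By Lemma 3.4 every limit equals $(\Sigma^D,U^D)$. Lemma 3.2(ii) at $t=1$ is the first assertion. Lemma 3.3 gives $\int_{T/2}^T\int\rho|u-U^D|^{r+1}=o(T^{-r/2})$, and summation over dyadic intervals gives the second.\qed

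\section{Proof of Theorem 2.1.2 for quadratic friction}
Let $r=2$ and $J(y)=\int_{-1}^1e^{ys}d\mu(s)$. For $y\ge0$, elementary estimates at the endpoint $s=1$ give
\[
c\le J(y)e^{-y}(1+y)^{\lambda+1}\le C,\qquad 0\le J'/J\le1,\qquad J'/J\to1\quad(y\to\infty). \tag{4.1}
\]
With $g(\xi)=e^{\pm k\xi}$, $k>0$, the inequality (2.1) becomes
\[
\partial_t\eta^\pm+\partial_x(c^\pm\eta^\pm)\le\mp k\alpha f(u)\eta^\pm,\qquad
\eta^\pm=\rho e^{\pm ku}J(kh),\quad c^\pm=u\pm\theta h\frac{J'(kh)}{J(kh)} . \tag{4.2}
\]
The speeds $c^\pm$ are bounded uniformly in $k$.

\step{1} We prove (2.1.9). Put $W=|u|+h(\rho)-h(1)$. The friction alone does not reduce $W$ where $u=0$. To use the pressure there, we weight the entropy with
\[
Y(t,x)=\int_{-\infty}^xm(t,y)\,dy .
\]
By (2.1.7) and (3.2) with $R=t$, we have $|Y|\le C_0$ for $t\ge1$. The function $Y$ is Lipschitz, $Y_x=m$, and
\[
Y_t=-(P(\rho)-P(1))-\rho u^2-\int_{-\infty}^x\alpha\rho|u|u\,dy .
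\]
The last integral is $O(E(t))=O(1/t)$. Also $P(\rho)-P(1)\ge h(\rho)-h(1)$, because $P'-h'$ has the sign of $\rho-1$. Therefore
\[
Y_t\le-W+|u|+C/t . \tag{4.3}
\]

Let $k\ge1$ and $S=e^{-kh(1)}(\eta^++\eta^-)$. By (4.1),
\[
c\rho(1+kh)^{-\lambda-1}e^{kW}\le S\le C\rho e^{kW}. \tag{4.4}
\]
Adding the two inequalities in (4.2), we have
\[
S_t+Q_x\le-k\alpha u^2\tanh(k|u|)S,\qquad |Q|\le CS .
\]
For a constant $N$ to be chosen, put
\[
\Theta=\exp\Big(k\frac{2Y-N}{t}-|x|\Big),\qquad I(t)=\int\Theta S\,dx .
\]
We test the inequality for $S$ with $\Theta$, and use (4.3) and $u^2\tanh(k|u|)\ge u^2-k^{-2}$. This gives $I'\le\int\Theta S(C+k\Lambda)\,dx$ in the sense of distributions on $t>1$, where
\[
\Lambda=\frac{N+C}{t^2}-\frac{2W}{t}+\frac{C|u|}{t}-\alpha_0u^2\le\frac{N+C_1-2tW}{t^2}.
\]
Here $C_1$ is independent of $N$ and $k$.

Fix $N\ge C_1+4C_0$ so large that $tW+2Y\le N$ for $1\le t\le2$. Where $tW+2Y>N$ we have $\Lambda\le0$. Elsewhere $\Theta S\le Ce^{-|x|}$ by (4.4), and $\Lambda\le C$. Thus $I\le C$ on $(1,2)$ and $I'\le CI+Ck$. It follows that $I(t)\le Cke^{Ct}$ for almost every $t>1$, with $C$ independent of $k$.

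If $tW+2Y>N$ and $\rho>0$ on a set of positive measure, (4.4) would make some time integral of $I$ grow exponentially in $k$. Hence $W\le(N+2C_0)/t$ where $\rho>0$. Where $\rho=0$ we have $W<0$. This proves (2.1.9).

The function $\rho-1+\rho(h(1)-h(\rho))$ attains its maximum $0$ at $\rho=1$. So we also obtain
\[
\sigma+|m|\le\rho W\le C/t . \tag{4.5}
\]

\medskip
From now on let $T_j\to\infty$, $K_j=1$ and $L_j=T_j$, so that $\ep_j=1$ and $\delta_j=1/T_j$. Lemma 3.2(i) applies by (2.1.7), and $\alpha_j\to\ua$ in measure.

\step{2} We show that the energy stays in the sound cone:
\[
\int_{|x|>t+2d}\eta_j(t)\,dx\to0\qquad(0<t\le1,\ d>0). \tag{4.6}
\]
We have $\Pi'(\rho)=\sigma+O(\sigma^2)$ and $\eta\ge|m|(2\Pi/\rho)^{1/2}\ge|m|(|\sigma|-C\sigma^2)$. Hence $|q|\le\eta+C(\rho|u|^3+|m|\sigma^2)$. Since $\delta_j\sigma_j$ is bounded, this gives
\[
|q_j|-\eta_j\le C\delta_j\rho_j|u_j|^3+C\delta_j^{1/3}|m_j||\sigma_j|^{4/3}.
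\]
By H\"older's inequality the right side tends to $0$ in $L^1((\tau,1)\times\R)$.

Use (2.2) with $\zeta=\chi(|x|-t)$, where $\chi$ increases from $0$ to $1$ on $[d,2d]$, starting at a good time $\tau<t$. By (3.3), the upper limit of the integral in (4.6) is at most $C\tau^4d^{-5}$. Letting $\tau\to0$ proves (4.6).

\step{3} We exclude oscillations. Put $w_j^\pm=\sigma_j\pm m_j$. Along a subsequence, $(w_j^+,w_j^-)$ generates a Young measure, whose averages we write as $\langle\cdot\rangle$. Its mean is $\bar w^\pm=\bar\sigma\pm\bar m$, and $w^\pm\le C/t$ on its support by (4.5). Since $u_j-m_j\to0$ in measure and $G_j$ is bounded in $L^{3/2}$,
\[
(\partial_t\pm\partial_x)\bar w^\pm=\mp\bar G,\qquad \bar G=\ua\Big\langle f\Big(\frac{w^+-w^-}2\Big)\Big\rangle. \tag{4.7}
\]

Fix an integer $n\ge1$ and take $k=nT_j$ in (4.2). Let $e_j^\pm$ and $c_j^\pm$ be $\eta^\pm/J(kh(1))$ and $c^\pm$, evaluated at $(T_jt,T_jx)$. Then
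\[
\partial_te_j^\pm+\partial_x(c_j^\pm e_j^\pm)\le\mp n\alpha_jf(u_j)e_j^\pm . \tag{4.8}
\]
By (4.1) and (2.1.9),
\[
e_j^\pm\le C\rho_j\max\{1,\rho_j^{-\theta(\lambda+1)}\}\,e^{Cn/t}e^{-n(|u_j|\mp u_j)}\le Ce^{Cn/t}e^{-n(|u_j|\mp u_j)} .
\]
The last inequality uses $\theta(\lambda+1)=(1+\theta)/2\le1$, that is, $\gamma\le3$. So $e_j^\pm$ is locally bounded, and the right side of (4.8) is locally bounded from above. The left side of (4.8) is then locally bounded both as a measure and in $W^{-1,\infty}$. By Murat's lemma \cite{Mu} it is precompact in $H^{-1}_{\rm loc}$.

On the sets $\{|\sigma_j|+|m_j|\le R\}$, (4.1) gives uniformly
\[
\log e_j^\pm=nw_j^\pm+o(1),\qquad c_j^\pm=\pm1+o(1).
\]
Hence $e_j^\pm-e^{nw_j^\pm}\to0$ and $c_j^\pm\to\pm1$ in measure. We apply the div-curl lemma \cite{T} to the $+$ pair with index $n$ and the $-$ pair with index $n'$. It yields
\[
\langle e^{nw^++n'w^-}\rangle=\langle e^{nw^+}\rangle\langle e^{n'w^-}\rangle\qquad(n,n'\ge1).
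\]
The variables $e^{w^\pm}$ are bounded, so their moments determine their joint law. Thus $w^+$ and $w^-$ are independent under the Young measure.

Now let $n=1$ in (4.8). Since the right side is bounded from above, Fatou's lemma for Young measures gives the first inequality in
\[
(\partial_t\pm\partial_x)\langle e^{w^\pm}\rangle\le\mp\ua\Big\langle f\Big(\frac{w^+-w^-}2\Big)e^{w^\pm}\Big\rangle\le\mp\bar G\langle e^{w^\pm}\rangle . \tag{4.9}
\]
For the second, average first in $w^\mp$. The average of $\pm f((w^+-w^-)/2)$ is an increasing function of $w^\pm$, and two increasing functions of one random variable have nonnegative covariance.

By (4.7) and (4.9), $Z^\pm=\langle e^{w^\pm}\rangle e^{-\bar w^\pm}$ is nonincreasing along almost every line $x\mp t=\mbox{const}$. Jensen's inequality gives $Z^\pm\ge1$, and $Z^\pm=1$ in $|x|>t$ by (4.6). A line of either family through a point of $|x|<t$ lies in $|x|>t$ at earlier positive times. Hence $Z^\pm=1$ almost everywhere, and the Young measure is a Dirac mass.

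Therefore $m_j\to\bar m$ in measure, and Lemma 3.2(ii) applies. The limit $(\bar\sigma,\bar m)$ solves (2.1.4), vanishes for $|x|>t$, and has mass $M$.

\step{4} It remains to identify the limit. Let
\[
\Delta(t)=\sum_\pm|(\sigma\pm m-\Sigma^A\mp U^A)(t)|_1,\qquad \Delta^*=\limsup_{t\to\infty}\Delta(t),
\]
which is finite by (2.1.7) and (3.2). Choose $T_j$ with $\Delta(T_j)\to\Delta^*$, and put
\[
y^\pm=\bar w^\pm-\Sigma^A\mp U^A,\qquad \bar\Delta(t)=|y^+(t)|_1+|y^-(t)|_1 .
\]
By scale invariance $\bar\Delta(t)=\lim\Delta(T_jt)$. So $\bar\Delta(t)\le\Delta^*=\bar\Delta(1)$ on $(0,1]$. Also $\bar\Delta$ is continuous, since $(\bar\sigma,\bar m)$ is weakly continuous in $L^2$ with continuous norm and bounded support.

Subtracting the equations, we have
\[
(\partial_t\pm\partial_x)y^\pm=\mp b(y^+-y^-),\qquad b=\frac{\ua}{2}\,\frac{f(\bar m)-f(U^A)}{\bar m-U^A},
\]
with $b=0$ where $\bar m=U^A$. Here $b\in L^2_{\rm loc}$, and $b>0$ wherever $y^+\ne y^-$. Consequently
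\[
\bar\Delta'=-\int b(y^+-y^-)(\sgn y^+-\sgn y^-)\,dx\le0 .
\]
It follows that $\bar\Delta\equiv\Delta^*$, and that $\sgn y^+=\sgn y^-$ almost everywhere. Then
\[
(\partial_t\pm\partial_x)|y^\pm|=b(|y^\mp|-|y^\pm|)\ge-b|y^\pm| .
\]
So along almost every line $x\mp t=\mbox{const}$, once $y^\pm$ is nonzero it stays nonzero and keeps its sign.

The indicator of the set where the common sign is $+1$ is thus nondecreasing in both characteristic directions. After mollification, we see that this set contains almost all of the forward cone of each of its density points. The same holds for the sign $-1$. Two forward cones with vertices in $\{|x|\le t<1/2\}$ overlap before time $1$. Hence only one nonzero sign can occur for $t<1/2$. But $\int(y^++y^-)\,dx=2(M-M)=0$. So $y^\pm=0$ for $t<1/2$, and $\Delta^*=0$.

This is (2.1.8) for $p=1$. By Step 3, every sequence $T_j\to\infty$ has a subsequence along which $(\sigma_j,m_j)(1)$ converges in $L^2$, and the limit must be $(\Sigma^A,U^A)(1)$. This gives the case $p=2$, and interpolation gives the rest.\qed

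\noindent{\it Proof of Corollary 2.1.1.} For $r<2$ use Theorem 2.1.1. For $r=2$ the norm tends to $|V-F|_1$, which is positive because $F$ vanishes nowhere. Let $r>2$. Since $|q|\le C_*\eta$ for some $C_*$, (2.2) gives
\[
\int_{|x|>R+C_*t}\eta(t)\,dx\le CR^{-1-2\kappa}.
\]
As in Lemma 3.1, it follows that $\int_{|x|>2C_*t}|\sigma(t)|\,dx\to0$. On the other hand, $\int_{|x|>2C_*t}|\Sigma^D(t)|\,dx\to|M|$.\qed

\section{Proof of Theorem 2.2.1 for different end states}
We use the following chain rule, of the type given by Alt and Luckhaus \cite{AL}. It is proved in the Appendix.

\begin{Lemma}
Let $y$ be bounded and solve $y_t+n_x=0$, $y(0)=y^0$. Let $\beta$ be convex with Lipschitz derivative. Suppose that $n\in L^{r+1}_{\rm loc}$ and $\beta'(y)_x\in L^\ell_{\rm loc}$ on $[0,\infty)\times\R$. Then
\[
\beta(y)_t+(n\beta'(y))_x=n\beta'(y)_x\qquad(t>0).
\]
The same relation holds with $\le$ on $[0,\infty)\times\R$, with the initial value $\beta(y^0)$.
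\end{Lemma}

For $0<d<1$ define $\Pi^d$ by $(\Pi^d)''=1_{\rho>d}\Pi''$ and $\Pi^d(1)=(\Pi^d)'(1)=0$. As $d\to0$, $\Pi^d\to\Pi$ in $C^1$ on bounded subsets of $[0,\infty)$. Recall that $\Pi''=P'/\rho$.

\step{1} {\it Compactness.} Let $T_j\to\infty$ and $K_j=L_j=T_j^{r/(r+1)}$. Then $\delta_j=1$, $\ep_j\to0$ and $\alpha_j\rightharpoonup a$. Now $\eta_j$ is bounded and $|q_j|\le C|m_j|$. So (2.2), with the square of a cutoff and Young's inequality, bounds $G_ju_j$ in $L^1_{\rm loc}([0,\infty)\times\R)$. Along a subsequence,
\[
\rho_j\rightharpoonup\bar\rho\ \mbox{weakly}^*,\quad m_j\rightharpoonup\bar m\ \mbox{in }L^{r+1}_{\rm loc},\quad G_j\rightharpoonup\bar G\ \mbox{in }L^\ell_{\rm loc},\quad G_ju_j\rightharpoonup{\cal D}\ \mbox{as measures}.
\]
Define $\psi_j$ by $\partial_x\psi_j=\rho_j$, $\partial_t\psi_j=-m_j$ and $\psi_j(0,0)=0$. As in Lemma 3.2, we may assume $\psi_j\to\bar\psi$ locally uniformly on $[0,\infty)\times\R$. Hence $\rho_j(t)\rightharpoonup\bar\rho(t)$ for every $t$, and $\bar\rho(0)=\rho^0$ by (2.2.1).

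Testing the momentum equation with $\chi(\psi_j-\bar\psi)$ gives
\[
\iint\chi(P(\rho_j)-P(\bar\rho))(\rho_j-\bar\rho)\to0 .
\]
So $\rho_j\to\bar\rho$ in measure. The kinetic parts of $\eta_j$ and $q_j$ are at most $C\ep_j\rho_ju_j^2$, and tend to $0$ in $L^1_{\rm loc}$. Thus, for $t>0$,
\[
\bar\rho_t+\bar m_x=0,\qquad P(\bar\rho)_x=-\bar G,\qquad \Pi(\bar\rho)_t+(\bar m\Pi'(\bar\rho))_x\le-{\cal D}. \tag{5.1}
\]

\step{2} {\it The limit is a Darcy flow.} As in Lemma 3.3, $\alpha_jm_j\rightharpoonup a\bar m$. For constant $b$ we pass to the limit in $\alpha_j\rho_j(f(u_j)-f(b))(u_j-b)\ge0$. If $D$ is the density of the absolutely continuous part of ${\cal D}$, then almost everywhere
\[
H(b):=b\bar G+af(b)(\bar m-b\bar\rho)\le D\qquad\mbox{for all }b\in\R . \tag{5.2}
\]
Where $\bar\rho=0$, this forces $\bar m=\bar G=0$, since $r>1$, and we put $\bar u=0$. Elsewhere put $\bar u=\bar m/\bar\rho$, so that $\bar G\bar u=H(\bar u)\le D$.

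For $0\le\chi\in C_0^\infty(\R_+\times\R)$, Lemma 5.1 with $\beta=\Pi^d$ and (5.1) give
\[
\lim_{d\to0}\iint_{\bar\rho>d}\chi\bar G\bar u=\iint\big(\chi_t\Pi(\bar\rho)+\chi_x\bar m\Pi'(\bar\rho)\big)\ge\iint\chi D .
\]
Hence $H(\bar u)=D$ where $\bar\rho>0$. By (5.2), $H'(\bar u)=0$, that is, $\bar G=a\bar\rho f(\bar u)$. So $(\bar\rho,\bar u)$ is a Darcy flow.

\step{3} {\it Uniqueness.} Let $(\bar\rho,\bar u)$ be any Darcy flow and $\bar m=\bar\rho\bar u$. Apply Lemma 5.1 to $\Pi^d$ minus its tangent line at $\rho_+$. Use the test function $\chi(x/R)^2$, where $0\le\chi\le1$, $\chi=1$ on $[1,2]$ and $\chi=0$ outside $[\frac12,4]$. Letting $d\to0$ and using Young's inequality, we get
\[
\int_0^t\!\int_R^{2R}\bar\rho|\bar u|^{r+1}\le CtR^{1-\ell}.
\]
The same holds on the negative side. Consequently
\[
\frac1R\int_0^t\!\int_{R<|x|<2R}|\bar m|\to0\qquad(R\to\infty). \tag{5.3}
\]

Next take a smooth convex $\beta$ which is affine near $0$, is positive for $\rho<\min\rho_\pm$, and vanishes for $\rho\ge\min\rho_\pm$. Then $\bar m\beta'(\bar\rho)_x\le0$ by (2.2.2). Lemma 5.1 and (5.3) give $\int\beta(\bar\rho(t))\,dx\le0$, so $\bar\rho\ge\min\rho_\pm$. Therefore $\bar\rho_x\in L^\ell_{\rm loc}$ and
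\[
\bar m=-\Gamma(x,\bar\rho)f^{-1}(\bar\rho_x),\qquad \Gamma(x,\rho)=\rho\Big(\frac{P'(\rho)}{a(x)\rho}\Big)^{1/r}.
\]
Here $\Gamma$ is positive and Lipschitz in $\rho$ on the range of $\bar\rho$.

For two Darcy flows put $y=\bar\rho_1-\bar\rho_2$ and $n=\bar m_1-\bar m_2$. Let $\beta(0)=0$ and $\beta'(y)=\max\{-1,\min\{1,y/d\}\}$. Since $f^{-1}$ is increasing,
\[
n\beta'(y)_x\le C1_{|y|<d}\,|\partial_x\bar\rho_2|^{1/r}|y_x| .
\]
The right side tends to $0$ in $L^1_{\rm loc}$ as $d\to0$, because $y_x=0$ almost everywhere on $\{y=0\}$. Lemma 5.1 and (5.3) then give $y=0$.

The problem (2.2.2) is invariant under $(\bar\rho,\bar u)\mapsto(\bar\rho,s^{1/r}\bar u)(s^\ell t,sx)$ for $s>0$. By uniqueness, $\bar\rho=\varrho(x/t^{r/(r+1)})$. In particular $\bar\rho$ is continuous from $\R_+$ to $L^1_{\rm loc}$.

\step{4} {\it Convergence at a fixed time.} Let $0\le\zeta\in C_0^\infty(\R)$. For good $\tau<1$, (2.2) and the bound on $m_j$ give
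\[
\int\zeta\eta_j(1)\,dx\le\int\zeta\eta_j(\tau)\,dx+C(1-\tau)^{1/\ell}.
\]
Along a subsequence, the integral on the right tends to $\int\zeta\Pi(\bar\rho(\tau))\,dx$ for almost every $\tau$. Letting $\tau\to1$, we obtain $\limsup\int\zeta\eta_j(1)\,dx\le\int\zeta\Pi(\varrho)\,dx$. Since $\rho_j(1)\rightharpoonup\varrho$,
\[
\int\zeta\Big(\tfrac12\ep_j^2\rho_ju_j^2+\Pi(\rho_j)-\Pi(\varrho)-\Pi'(\varrho)(\rho_j-\varrho)\Big)(1)\,dx\to0 .
\]
The integrand is at least $c\zeta(\ep_j^2\rho_ju_j^2+|\rho_j-\varrho|^2)$. As the sequence $T_j$ was arbitrary, the theorem follows.\qed

\section*{Appendix}
We prove Lemma 5.1. Extend $y$ by $y^0$ and $n$ by $0$ for $t<0$, and put $n^s(t)=s^{-1}\int_{t-s}^tn\,d\tau$ for $s>0$. By convexity,
\[
\frac{\beta(y(t))-\beta(y(t-s))}{s}\le\beta'(y(t))\frac{y(t)-y(t-s)}{s}=-\beta'(y(t))\,n^s_x(t).
\]
Multiply by $0\le\chi\in C_0^\infty([0,\infty)\times\R)$ and integrate over $t>0$. Since $n^s\to n$ in $L^{r+1}_{\rm loc}$ as $s\to0$, we obtain
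\[
-\iint\chi_t\beta(y)-\int\chi(0)\beta(y^0)\,dx\le\iint n(\chi\beta'(y))_x .
\]
Forward differences give the opposite inequality when $\chi$ is supported in $t>0$.\qed

\begin{thebibliography}{99}
\bibitem{AL} H. W. Alt and S. Luckhaus, Quasilinear elliptic-parabolic differential equations, Math. Z. 183 (1983), 311--341.
\bibitem{BC} Ph. B\'enilan and M. G. Crandall, Regularizing effects of homogeneous evolution equations, in: Contributions to Analysis and Geometry, Johns Hopkins Univ. Press, 1981, 23--39.
\bibitem{CSZ} T. Crin-Barat, L.-Y. Shou and E. Zuazua, Large time asymptotics for partially dissipative hyperbolic systems without Fourier analysis: application to the nonlinearly damped $p$-system, arXiv:2308.08280.
\bibitem{DCL} X. Ding, G.-Q. Chen and P. Luo, Convergence of the fractional step Lax--Friedrichs scheme and Godunov scheme for the isentropic system of gas dynamics, Comm. Math. Phys. 121 (1989), 63--84.
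\bibitem{D} R. J. DiPerna, Convergence of the viscosity method for isentropic gas dynamics, Comm. Math. Phys. 91 (1983), 1--30.
\bibitem{EG} H. Egger and J. Giesselmann, Stability and asymptotic analysis for instationary gas transport via relative energy estimates, Numer. Math. 153 (2023), 701--728.
\bibitem{ES} T. Eiter and S. Schindler, Time-asymptotic self-similarity of the damped compressible Euler equations in parabolic scaling variables, arXiv:2507.03688.
\bibitem{HP} M. A. Herrero and M. Pierre, The Cauchy problem for $u_t=\Delta u^m$ when $0<m<1$, Trans. Amer. Math. Soc. 291 (1985), 145--158.
\bibitem{HL} L. Hsiao and T.-P. Liu, Convergence to nonlinear diffusion waves for solutions of a system of hyperbolic conservation laws with damping, Comm. Math. Phys. 143 (1992), 599--605.
\bibitem{HMP} F. Huang, P. Marcati and R. Pan, Convergence to the Barenblatt solution for the compressible Euler equations with damping and vacuum, Arch. Ration. Mech. Anal. 176 (2005), 1--24.
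\bibitem{KV} S. Kamin and J. L. V\'azquez, Fundamental solutions and asymptotic behaviour for the $p$-Laplacian equation, Rev. Mat. Iberoamericana 4 (1988), 339--354.
\bibitem{Lax} P. D. Lax, Shock waves and entropy, in: Contributions to Nonlinear Functional Analysis, Academic Press, 1971, 603--634.
\bibitem{LPS} P.-L. Lions, B. Perthame and P. E. Souganidis, Existence and stability of entropy solutions for the hyperbolic systems of isentropic gas dynamics in Eulerian and Lagrangian coordinates, Comm. Pure Appl. Math. 49 (1996), 599--638.
\bibitem{LPT} P.-L. Lions, B. Perthame and E. Tadmor, Kinetic formulation of the isentropic gas dynamics and $p$-systems, Comm. Math. Phys. 163 (1994), 415--431.
\bibitem{LT} M. Luskin and B. Temple, The existence of a global weak solution to the nonlinear waterhammer problem, Comm. Pure Appl. Math. 35 (1982), 697--735.
\bibitem{MM} P. Marcati and A. Milani, The one-dimensional Darcy's law as the limit of a compressible Euler flow, J. Differential Equations 84 (1990), 129--147.
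\bibitem{MN} A. Matsumura and K. Nishihara, Asymptotic behavior of solutions to the Cauchy problem for 1-D $p$-system with space dependent damping, arXiv:2307.05865.
\bibitem{MoMo} K. Mochizuki and T. Motai, On energy decay-nondecay problems for wave equations with nonlinear dissipative term in $\R^N$, J. Math. Soc. Japan 47 (1995), 405--421.
\bibitem{Mu} F. Murat, L'injection du c\^one positif de $H^{-1}$ dans $W^{-1,q}$ est compacte pour tout $q<2$, J. Math. Pures Appl. 60 (1981), 309--322.
\bibitem{N} K. Nishihara, Convergence rates to nonlinear diffusion waves for solutions of system of hyperbolic conservation laws with damping, J. Differential Equations 131 (1996), 171--188.
\bibitem{TXZ} Z. Tan, L. Xu and X. Zhou, Asymptotic behavior of solutions to the Cauchy problem for the 3-D Euler equations with space-dependent damping, arXiv:2612.13052.
\bibitem{T} L. Tartar, Compensated compactness and applications to partial differential equations, in: Nonlinear Analysis and Mechanics: Heriot-Watt Symposium IV, Pitman, 1979, 136--212.
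\bibitem{WY} K. Wakasa and B. Yordanov, On the energy decay for dissipative nonlinear wave equations in one space dimension, J. Math. Anal. Appl. 455 (2017).
\end{thebibliography}

\end{document}
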